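\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\B}{\mathbb B}\renewcommand{\P}{\mathbb P}
\newcommand{\ddc}{dd^c}\newcommand{\dc}{d^c}
\newcommand{\Tube}{\mathrm{Tube}}\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathbf 1}\newcommand{\Cc}{\mathcal C}
\newcommand{\Jc}{\mathcal J}\newcommand{\Rc}{\mathcal R}

\title{Sharp criteria for the uniqueness of tangent currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

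\begin{abstract}
Let $T$ be a positive closed current on a complex manifold and let $V$ be a submanifold. In local coordinates, the projective mass of $T$ within distance $r$ of $V$ is an increasing function $\kappa(r)$. We show that $\kappa$ forces $T$ to have a unique tangent current along $V$ if and only if
$$\int_0^{r_0}\inf_\rho\Big(\sqrt{\rho\kappa'(\rho)}+|\kappa(r)-\kappa(\rho)|\Big)\frac{dr}r<\infty .$$
This criterion needs no K\"ahler, approximation or boundary hypothesis, and it gives a rate of convergence. It strictly improves both criteria of Nguy\^en--Truong and, when $V$ is a point, both criteria of Blel--Demailly--Mouzali. We also find the exact criterion for positive plurisubharmonic currents. For these the Dini condition alone is not sufficient, contrary to several statements in the literature.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the article, $X$ is a complex manifold of dimension $k$ and $V\subset X$ is a complex submanifold of dimension $l<k$. We consider a positive current $T$ of bidegree $(p,p)$ on $X$, with $1\le p\le k-1$. We put
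$$m:=k-l,\qquad q:=k-p,\qquad \dc:=\tfrac1{2\pi i}(\partial-\bar\partial).$$
Dilating $T$ in the directions normal to $V$ produces tangent currents, and there may be several of them. Our aim is to decide exactly which growth conditions on the mass of $T$ exclude this.

\subsection{Tangent currents for $l=0$}

Take $V=\{0\}\subset\C^k$ and $T$ closed. The Lelong function
\begin{equation}\label{e:nu}
\nu(r):=r^{-2q}\int_{|z|<r}T\wedge(\ddc|z|^2)^q
\end{equation}
is increasing, so the dilates of $T$ form a relatively compact family. Kiselman \cite{K} showed that they need not converge. The classical positive result is the following.

\begin{theorem}[Blel--Demailly--Mouzali \cite{BDM}]\label{T:BDM}
The tangent current to $T$ at $0$ is unique if
$$\int_0^{r_0}\sqrt{\nu(r)-\nu(r/2)}\,\frac{dr}r<\infty\qquad\text{or}\qquad\int_0^{r_0}\big(\nu(r)-\nu(0+)\big)\frac{dr}r<\infty .$$
\end{theorem}

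Neither condition implies the other. It is also shown in \cite{BDM} that the second one is no longer sufficient after inserting a weight that tends to $0$ with $r$.

\subsection{Tangent currents for $l>0$ and the generalized Lelong numbers}

Let $\pi:\E\to V$ be the normal bundle and $A_\lambda$ the multiplication by $\lambda\in\C^*$ on its fibers. Let $B\Subset V$ be open. Following Dinh--Sibony \cite{DS}, a neighborhood $U$ of $\overline B$ in $X$ is sent into $\E$ by an \emph{admissible map} $\tau$ (see Subsection \ref{SS:adm}). The tangent currents to $T$ along $B$ are the cluster points on $\pi^{-1}(B)$ of
$$T_\lambda:=(A_\lambda)_*\tau_*T,\qquad |\lambda|\to\infty .$$
We say that $T$ \emph{has a unique tangent current along $B$} if the whole family converges. Holomorphic admissible maps exist locally, since every chart that straightens $V$ gives one.

Fix a Hermitian form $\omega$ on $V$ and a Hermitian metric $\|\cdot\|$ on $\E$. Put $\varphi(y):=\|y\|^2$, $\alpha:=\ddc\log\varphi$ and $\beta:=\ddc\varphi$. Let $\Tube(B,r)$ and $\Tube(B,s,r)$ be the subsets of $\pi^{-1}(B)$ where $\|y\|<r$ and $s\le\|y\|<r$ respectively. Fix $r_0$ with $\Tube(B,r_0)\subset\tau(U)$. Nguy\^en \cite{N} introduced the quantities
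\begin{align*}
\nu_j(r)&:=r^{-2(q-j)}\int_{\Tube(B,r)}\tau_*T\wedge\pi^*\omega^j\wedge\beta^{q-j},\\
\kappa_j(s,r)&:=\int_{\Tube(B,s,r)}\tau_*T\wedge\pi^*\omega^j\wedge\alpha^{q-j},
\end{align*}
and $\kappa_j^\bullet(r):=\limsup_{s\to0}\kappa_j(s,r)$. The limits $\nu_j(0+)$ are the generalized Lelong numbers. (Coronas are open in \cite{N,NT}. This changes nothing outside a countable set of radii.)

\subsection{Known criteria}

Our starting point is the following extension of Theorem \ref{T:BDM}.

\begin{theorem}[Nguy\^en--Truong \cite{NT}]\label{T:NT}
Assume that $\omega$ is K\"ahler, $B$ is piecewise $\Cc^2$, $\tau$ is strongly admissible and $T$ is closed. Assume also that near $\overline B$ the current $T$ is a difference of two weak limits of positive closed $\Cc^1$ forms which are bounded in mass, and bounded in $\Cc^1$ near $\partial B$. Then $T$ has a unique tangent current along $B$ if one of the following holds for all $\max(0,l-p)\le j\le\min(l,q)$:
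$$\text{\rm(a)}\ \int_0^{r_0}\sqrt{|\nu_j(r)-\nu_j(r/2)|}\,\frac{dr}r<\infty;\qquad
\text{\rm(b)}\ \int_0^{r_0}|\nu_j(r)-\nu_j(0+)|\,\frac{dr}r<\infty .$$
\end{theorem}

The second main theorem of \cite{NT} has the same geometric hypotheses. On each member of a finite cover of $B$, it assumes (a) with $\kappa_j(r/2,r)$ or (b) with $\kappa_j^\bullet(r)$ in place of the differences of $\nu_j$.

Local criteria of type (b) are due to Vu \cite[Proposition 2.5]{V}, who works on the blow-up of $V$, and to Ahn \cite{A} for tangent currents of minimal horizontal dimension. Chen--Nguy\^en--Shao \cite[Theorem 1.19]{CNS} recently extended the weighted optimality of (b) to $\P^l\subset\P^k$. Condition (b) has also been asserted to suffice when $T$ is only plurisubharmonic, that is, $\ddc T\ge0$. See Ghiloufi--Dabbek \cite[Theorem 1]{GD} for $l=0$ and \cite[Theorems 1.5 and 1.13]{CNS}. We return to this below.

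\subsection{Statement of the main results}

One combination of the above quantities will be enough. Put $j_0:=\max(0,l-p+1)$ and $\Jc:=\{j_0,\dots,\min(l,q)\}$. Fix $c>0$ so large that $\alpha+c\pi^*\omega$ descends to a Hermitian metric on the bundle of lines $\P(\E)$ over $\overline B$. Set
$$\Theta:=(\alpha+c\pi^*\omega)^{q-j_0}\wedge\pi^*\omega^{j_0},\qquad c_j:=\tbinom{q-j_0}{j-j_0}c^{j-j_0},$$
$$\hat\kappa(s,r):=\int_{\Tube(B,s,r)}\tau_*T\wedge\Theta=\sum_{j\in\Jc}c_j\kappa_j(s,r),\qquad \hat\nu(r):=\sum_{j\in\Jc}c_j\nu_j(r).$$

\begin{definition}
A \emph{profile} is a bounded, nondecreasing, left-continuous function $\kappa$ on $(0,r_0)$ with $\kappa(0+)=0$. Its \emph{envelope} is
$$\Gamma_\kappa(r):=\inf_\rho\Big(\sqrt{\rho\,\kappa'(\rho)}+|\kappa(r)-\kappa(\rho)|\Big),$$
where $\rho$ runs over the points of $(0,r_0)$ at which $\kappa$ has a finite derivative. When $\tau$ is holomorphic, we say that $T$ \emph{has profile $\kappa$ over $B$} if $\hat\kappa(s,r)=\kappa(r)-\kappa(s)$ for $0<s<r<r_0$.
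\end{definition}

For holomorphic $\tau$ the measure $\tau_*T\wedge\Theta$ is positive, so $T$ has a profile as soon as $\hat\kappa$ is bounded. If $l=0$ and $T$ is closed, the profile is $\nu-\nu(0+)$.

Here is our first main result. It makes no assumption on $X$, $V$ or $\partial B$, and the existence of a tangent current is part of the conclusion.

\begin{theorem}\label{T:1}
Let $\tau$ be holomorphic, and let $T$ be a positive closed current with profile $\kappa$ over $B$. If
\begin{equation}\label{e:crit}
\int_0^{r_0}\Gamma_\kappa(r)\,\frac{dr}r<\infty,
\end{equation}
then $T$ has a unique tangent current $T_\infty$ along $B$. More precisely, put
$$\eta(r):=\int_0^r\Gamma_\kappa(\rho)\frac{d\rho}\rho+\kappa(r)+\sup_{\rho\le r}\sqrt{\kappa(\rho)-\kappa(\rho/2)} .$$
For every admissible map $\tau'$ and every compact subset of $\pi^{-1}(B)$ there is $C>0$ such that
$$\big|\langle(A_\lambda)_*\tau'_*T-T_\infty,\phi\rangle\big|\le C\|\phi\|_{\Cc^2}\big(\eta(C/|\lambda|)+1/|\lambda|\big)$$
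for all large $|\lambda|$ and all test forms $\phi$ supported in that subset.
\end{theorem}

Letting $\rho\to0$ in the infimum recovers a condition of type (b). Choosing $\rho$ suitably in $[r/2,r]$ recovers one of type (a). But \eqref{e:crit} is much weaker than either. For example, if every interval $(r/4,r)$ contains a zero of $\kappa'$, then $\Gamma_\kappa(r)\le\kappa(r)-\kappa(r/4)$. In that case \eqref{e:crit} holds however slowly $\kappa$ tends to $0$.

Our second main result says that every profile violating \eqref{e:crit} is the profile of a counterexample. The \emph{model pair} is $X=\B^m\times\P^l$, $B=V=\{0\}\times\P^l$, with $\tau=\id$, $r_0=1$, the Euclidean fiber metric and the Fubini--Study form $\omega$. On this pair, $T$ \emph{realizes} $\kappa$ at the index $j\in\Jc$ if:
\begin{itemize}
\item $T$ has profile $\kappa$, and $\hat\nu=\hat\nu(0+)+\kappa$;
\item for each $i\ne j$, $\kappa_i$ vanishes and $\nu_i$ is constant.
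\end{itemize}

\begin{theorem}\label{T:2}
Let $\kappa$ be any profile for which \eqref{e:crit} fails, and let $j\in\Jc$. On the model pair there is a positive closed $(p,p)$-current that realizes $\kappa$ at the index $j$ and has infinitely many tangent currents. If $l=0$, the number $\nu(0+)>0$ can be prescribed.
\end{theorem}

In particular no index of $\Jc$ can be ignored. The next result treats arbitrary admissible maps, in the language of \cite{NT}.

\begin{theorem}\label{T:3}
Let $T$ be positive and closed and let $\tau$ be any admissible map. Assume $\Tube(B,r_0)\Subset\tau(U)$ and put $r_n:=2^{-n}r_0$. Consider two situations:
\begin{enumerate}
\item $\delta_n:=|\hat\kappa(r_{n+1},r_n)|$, with no further hypothesis;
\item $\delta_n:=|\hat\nu(r_n)-\hat\nu(r_{n+1})|$, where $\omega$ is K\"ahler and $T$ has bounded coefficients near $\partial B$.
\end{enumerate}
In either situation, $T$ has a unique tangent current along $B$ if
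\begin{equation}\label{e:disc}
\sum_{n\ge0}\ \inf_{i\ge n/2}\Big(\sqrt{\delta_i}+\sum_{e=\min(n,i)}^{\max(n,i)}\delta_e\Big)<\infty .
\end{equation}
Each of the conditions {\rm(a)}, {\rm(b)}, for the $\nu_j$ in situation {\rm(2)} or for the $\kappa_j$ in situation {\rm(1)}, implies \eqref{e:disc} for almost every small $r_0$. Only the indices $j\in\Jc$ are used.
\end{theorem}

Thus the first two main theorems of \cite{NT} are special cases, and the second holds with none of its geometric hypotheses. Some boundary hypothesis is necessary in (2), see Remark \ref{R:bdry}. We do not know whether the K\"ahler hypothesis in (2) can be removed. The dyadic condition \eqref{e:disc} is only claimed to be sufficient; the exact condition is \eqref{e:crit}.

Our last main result concerns non-closed currents. For them, conditions of both types must hold at once.

\begin{theorem}\label{T:4}
Consider the following condition on a profile:
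\begin{equation}\label{e:both}
\int_0^{r_0}\sqrt{r\kappa'(r)}\,\frac{dr}r<\infty\qquad\text{and}\qquad\int_0^{r_0}\kappa(r)\,\frac{dr}r<\infty .
\end{equation}
\begin{enumerate}
\item Let $\tau$ be holomorphic and let $T$ be positive, with $\ddc T\ge0$ or $\ddc T\le0$. Suppose that the $T_\lambda$ have locally bounded mass on $\pi^{-1}(B)$ as $|\lambda|\to\infty$, and that $T$ has a profile satisfying \eqref{e:both}. Then $T$ has a unique tangent current along $B$.
\item If one of the two integrals diverges, the conclusion of Theorem \ref{T:2} holds with ``closed'' replaced by ``$\ddc$-closed''. The $T_\lambda$ then have locally bounded mass.
\end{enumerate}
\end{theorem}

Assertion (2) gives counterexamples to \cite[Theorem 1]{GD} and \cite[Theorems 1.5 and 1.13]{CNS}. Remark \ref{R:counter} writes one down in $\C^2$ and locates the gap in \cite{GD}. For $l=0$ we obtain a complete answer in terms of the Lelong function.

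\begin{corollary}\label{C:point}
Let $\kappa$ be a profile on $(0,1)$ and let $\nu_*>0$. Consider the positive $(p,p)$-currents on $\B^k$ whose Lelong function \eqref{e:nu} is $\nu_*+\kappa$. All the closed ones have a unique tangent current at $0$ if and only if \eqref{e:crit} holds. All the plurisubharmonic ones do if and only if \eqref{e:both} holds.
\end{corollary}

The proofs start from the two estimates of \cite{BDM}, which bound the first and the second derivative of $\langle T_\lambda,\phi\rangle$ in $\log|\lambda|$. The new point is to impose them simultaneously: $\Gamma_\kappa$ is the largest slope compatible with both. The examples perturb a conic potential by a radial convex term and an oscillating term, an idea that goes back to \cite{K,BDM}.

Sections \ref{S:prep} and \ref{S:tools} collect the preliminaries and the differential identities. Section \ref{S:global} compares a general admissible map with a chart. Section \ref{S:local} contains the main estimates. The criteria are proved in Section \ref{S:proofs} and their optimality in Section \ref{S:opt}.

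\section{Preparatory results}\label{S:prep}

\subsection{Positive currents in local coordinates}\label{SS:loc}

A chart $(z,w)\in\C^m\times\C^l$ with $V=\{z=0\}$ identifies an open set of $X$ with an open set of $\E$. If $\tau$ is holomorphic, we choose the chart so that $\tau=\id$. Let $B_1\Subset B_0$ be balls of $V$ that are relatively compact in the chart (points if $l=0$). Let
$$P:\pi^{-1}(B_0)\setminus V\to Y:=\P^{m-1}\times B_0$$
be the projection. We identify forms on $Y$ with their pull-backs. A form is \emph{horizontal} if it is a combination of such pull-backs with function coefficients. Put
$$t:=-\log\|y\|,\qquad \Omega:=\ddc\log|z|^2+\ddc|w|^2,\qquad\widetilde\Omega:=\Omega+dt\wedge\dc t .$$
Then $\Omega$ is K\"ahler on $Y$, and $\ddc t=-\alpha/2$ is horizontal. Off $V$, the form $\widetilde\Omega$ is a Hermitian metric invariant under all $A_\lambda$. It is comparable to $|z|^{-2}\ddc|z|^2+\ddc|w|^2$. We write $\|\cdot\|_*$ for the $\Cc^2$ norm with respect to $\widetilde\Omega$. The letter $C$ denotes positive constants independent of $\lambda$ and of the test forms.

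Since $(\ddc\log|z|^2)^m=0$ off $V$, only the powers $(\ddc|w|^2)^j$ with $j\ge j_0$ occur in $\Omega^q$. Hence
\begin{equation}\label{e:Theta}
T\wedge\Omega^q\le C\,T\wedge\Theta\qquad\text{off }V.
\end{equation}
Put $\sigma_0:=T\wedge\Omega^q$ and $\sigma_1:=T\wedge dt\wedge\dc t\wedge\Omega^{q-1}$ off $V$.

\begin{lemma}\label{L:CS}
Let $\Psi$ be a bounded horizontal form.
\begin{enumerate}
\item If $\deg\Psi=2q$, then $|T\wedge\Psi|\le C\|\Psi\|_\infty\sigma_0$.
\item If $\deg\Psi=2q-1$, $\xi\in\{dt,\dc t\}$, and $\chi_1,\chi_2$ are bounded real Borel functions with compact support off $V$, then
$$\Big|\int\chi_1\chi_2\,T\wedge\xi\wedge\Psi\Big|\le C\|\Psi\|_\infty\Big(\int\chi_1^2\sigma_1\Big)^{1/2}\Big(\int\chi_2^2\sigma_0\Big)^{1/2}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Locally on $Y$, the $(n,n)$-forms have a basis of products $i\theta_1\wedge\bar\theta_1\wedge\dots\wedge i\theta_n\wedge\bar\theta_n$, where the $\theta_i$ are $(1,0)$-forms \cite[Chapter III, Lemma 1.4]{D}. Each product is at most $C\Omega^n$ in the strong sense. This gives (1). For (2), we may take $\Psi=\theta\wedge\Lambda$ or $\bar\theta\wedge\Lambda$, with $\Lambda$ such a product for $n=q-1$. Then $T\wedge\Lambda$ is positive of bidimension $(1,1)$. Apply the Cauchy--Schwarz inequality to the pair $\chi_1\partial t$, $\chi_2\theta$.
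\end{proof}

We denote by $\Rc$ the space of $2q$-forms $\Psi_0+dt\wedge\Psi_1+\dc t\wedge\Psi_2$ with all $\Psi_i$ horizontal. We also record the identity
\begin{equation}\label{e:type}
T\wedge\dc t\wedge d\Phi=-T\wedge dt\wedge\dc\Phi
\end{equation}
for $(q-1,q-1)$-forms $\Phi$. It follows by comparing components of bidegree $(q,q)$.

\subsection{Admissible maps}\label{SS:adm}

As in \cite{DS,NT}, an admissible map along $B$ is a $\Cc^1$ diffeomorphism from a neighborhood $U$ of $\overline B$ onto an open set of $\E$ with the following property. In each chart as above it reads $\tau(z,w)=(z+\xi,w+\xi')$, where
$$|\xi|+|D_w\xi|=O(|z|^2),\qquad |D_z\xi|+|\xi'|+|D_w\xi'|=O(|z|).$$
Strongly admissible maps are a particular case. The independence of $\tau$ expressed by the next lemma goes back to \cite{DS}.

\begin{lemma}\label{L:adm}
In a chart, $\tau^*\Theta-\Theta=O(|z|)$ with respect to $\widetilde\Omega$. If the currents $(A_\lambda)_*T$ have locally bounded mass over $B_0$, then
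$$|\langle(A_\lambda)_*\tau_*T-(A_\lambda)_*T,\phi\rangle|\le C\|\phi\|_{\Cc^1}/|\lambda|$$
for large $|\lambda|$ and for $\phi$ supported in a fixed compact subset of $\pi^{-1}(B_0)$.
\end{lemma}

\begin{proof}
The map $\tau_\lambda:=A_\lambda\tau A_\lambda^{-1}$ is $\big(z+\lambda\xi(z/\lambda,w),\,w+\xi'(z/\lambda,w)\big)$. So $\tau_\lambda-\id=O(1/|\lambda|)$ in $\Cc^1$ on compact sets. As $\Theta$ is invariant under $A_\lambda$ and smooth near $\{|z|=1\}$, the first assertion follows. For the second, write $(A_\lambda)_*\tau_*T=(\tau_\lambda)_*(A_\lambda)_*T$. The forms $\tau_\lambda^*\phi-\phi$ are supported in a fixed compact set and are bounded by $C\|\phi\|_{\Cc^1}/|\lambda|$.
\end{proof}

\subsection{A Lelong--Jensen formula}

The following variant of a formula of \cite{N} needs no approximation of $T$.

\begin{lemma}\label{L:Jensen}
Let $T$ be closed and $\omega$ K\"ahler. If $B=V$ is compact, then $\nu_j(r)-\nu_j(s)=\kappa_j(s,r)$ for all $j$ and all $s<r$. If $T$ has bounded coefficients near $\partial B$, then
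$$\nu_j(r)-\nu_j(r/2)=\kappa_j(r/2,r)+O(r^2)\qquad\text{for }j\in\Jc .$$
\end{lemma}

\begin{proof}
Put $n:=q-j$. The case $n=0$ is trivial, so let $n\ge1$. The current $S:=\tau_*T\wedge\pi^*\omega^j$ is closed and of order $0$. Since $\dc\varphi\wedge\beta^{n-1}=\varphi^n\dc\log\varphi\wedge\alpha^{n-1}$, the Lipschitz form
$$\Xi_r:=\min(1,\varphi/r^2)^n\,\dc\log\varphi\wedge\alpha^{n-1}$$
satisfies $d\Xi_r=r^{-2n}\beta^n$ on $\{\varphi<r^2\}$ and $d\Xi_r=\alpha^n$ on $\{\varphi\ge r^2\}$. Stokes' formula is valid with these pointwise values. To see this, smooth the function $\min(1,x/r^2)^n$ inside $(r^2-\varepsilon,r^2)$ with bounded derivative, and use dominated convergence.

The form $\Xi:=\Xi_r-\Xi_s$ vanishes for $\varphi\ge r^2$, and
$$\nu_j(r)-\nu_j(s)-\kappa_j(s,r)=\int_{\pi^{-1}(B)}S\wedge d\Xi .$$
This is $0$ if $B=V$ is compact. In general, take $s=r/2$ and $\chi\in\Cc_c^\infty(B)$ equal to $1$ outside a small neighborhood of $\partial B$. The integral equals
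$$\int_{\pi^{-1}(B)}(1-\chi)\,S\wedge d\Xi-\int S\wedge d\chi\wedge\Xi .$$
Both $\Xi$ and $d\Xi$ are $O(r^{-2n})$. On the region of integration $S$ has mass $O(r^{2m})$. Finally $n\le m-1$ for $j\in\Jc$.
\end{proof}

\section{Technical tools}\label{S:tools}

\subsection{The envelope}

We pass to the variable $t=-\log r$ on $I:=(t_0,\infty)$, where $t_0=-\log r_0$. A profile corresponds to a finite positive measure $\mu$ on $I$ through
$$M(t):=\mu((t,\infty))=\kappa(e^{-t}).$$
Let $D$ be the set where $M$ has a finite derivative, and put $a:=-M'$ on $D$. Then $a\,dt\le\mu$ and
$$g(s):=\Gamma_\kappa(e^{-s})=\inf_{t\in D}\big(\sqrt{a(t)}+|M(s)-M(t)|\big).$$
Condition \eqref{e:crit} means $g\in L^1(I)$. Condition \eqref{e:both} means $\sqrt a,\,M\in L^1(I)$. Below, derivatives of other functions are taken in the sense of distributions.

\begin{lemma}\label{L:env}
\begin{enumerate}
\item We have $0\le g\le M$, $g^2\le a$ on $D$, and $|g'|\le\mu$.
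\item If a function $v$ on $I$ satisfies $|v'|\le C\mu$ and $|v|\le C\sqrt a$ almost everywhere, then $|v|\le Cg$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t\to\infty$ along a sequence with $a(t)\to0$ to get $g\le M$. Take $t=s$ to get $g^2\le a$. The triangle inequality gives $|g(s)-g(s')|\le|M(s)-M(s')|$.

(2) The right-continuous representative of $v$ satisfies $|v(s)-v(t)|\le C|M(s)-M(t)|$. It is therefore continuous at each $t\in D$, and there
$$v(t)^2=\lim_{h\to0}\frac1{2h}\int_{t-h}^{t+h}v^2\le C^2\lim_{h\to0}\frac{M(t-h)-M(t+h)}{2h}=C^2a(t).$$
So $|v(s)|\le C\sqrt{a(t)}+C|M(s)-M(t)|$ for every $t\in D$.
\end{proof}

\subsection{Radial mass indicators}

Let $\tau$ be holomorphic and let $T$ have a profile over $B$, with associated measure $\mu$. We use the notation of Subsection \ref{SS:loc} with $B_0\Subset B$. By \eqref{e:Theta}, $t_*\sigma_0\le C\mu$ over $B_0$. To a smooth $(q-1,q-1)$-form $\Phi$ with compact support in $Y$ we attach four measures on $I$:
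\begin{align*}
F&:=t_*(T\wedge dt\wedge\dc t\wedge\Phi),& G&:=t_*(T\wedge dt\wedge\dc\Phi),\\
K&:=t_*(T\wedge\ddc t\wedge\Phi),& H&:=t_*(T\wedge\ddc\Phi).
\end{align*}
If $\ddc T$ has order $0$, we also put $L:=t_*(\ddc T\wedge\Phi)$. We write $F_\Phi$ when $\Phi$ needs to be specified.

\begin{lemma}\label{L:ODE}
\begin{enumerate}
\item $|H|+|K|\le C\|\Phi\|_{\Cc^2}\,\mu$.
\item If $T$ is closed, then $G'=H$ and $F'=G+K$.
\item If $\ddc T$ has order $0$, then $F''=K'+2G'-H+L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from Lemma \ref{L:CS}(1). Let $f\in\Cc_c^\infty(I)$. For (2), expand
$$\langle T,d(f(t)\,\dc\Phi)\rangle=0\qquad\text{and}\qquad\langle T,d(f(t)\,\dc t\wedge\Phi)\rangle=0.$$
Using \eqref{e:type}, we get $\int f'G+\int fH=0$ and $\int f'F+\int f(K+G)=0$. For (3), expanding $\langle T,\ddc(f(t)\Phi)\rangle$ gives $\int fL=\int f''F+\int f'(K+2G)+\int fH$.
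\end{proof}

Fix $\chi\in\Cc_c^\infty(B_0)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. The subscript $0$ on $F,G,H,K,L$ will refer to $\Phi_0:=\chi^2\Omega^{q-1}$. Thus $F_0=t_*(\chi^2\sigma_1)\ge0$. Let $\Phi$ be either $\Phi_0$ or a form supported over $B_1$. Since $\dc\Phi_0=2\chi\,\dc\chi\wedge\Omega^{q-1}$, Lemma \ref{L:CS}(2) gives in both cases
\begin{equation}\label{e:CS}
|G(E)|^2\le C\|\Phi\|_{\Cc^1}^2\,F_0(E)\,\mu(E)\qquad\text{for Borel sets }E\Subset I.
\end{equation}
We also fix a smooth function $\chi_0\ge0$ supported in $(-1,1)$ with $\sum_{n\in\Z}\chi_0(t-n)=1$. Its integral is $1$.

\section{Global core estimates}\label{S:global}

In this section $T$ is closed and $\tau$ is any admissible map. Put $r_n=2^{-n}r_0$ and $U_n:=\tau^{-1}(\Tube(B,r_{n+1},r_n))$.

\begin{proposition}\label{P:global}
For large $n$ we have $\hat\kappa(r_{n+1},r_n)\ge-C2^{-n/2}$. Moreover, in any chart with $B_0\Subset B$, and with $\Theta$ transported to $X$ by that chart,
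$$\int_{U_n\cap\{w\in B_0\}}T\wedge\Theta\le|\hat\kappa(r_{n+1},r_n)|+C2^{-n/2}.$$
\end{proposition}

\begin{proof}
Cover $\overline B$ by finitely many relatively compact pieces of charts, one of which contains the given $B_0$. In each piece, $|z|$ is comparable to $r_n$ on $U_n$. The plurisubharmonic function $v_n:=\log(|z|^2+r_n^2)+|w|^2$ therefore satisfies $\widetilde\Omega\le C\ddc v_n$ on $U_n$. Also $|v_n|\le Cn$ on a fixed larger compact set.

The Chern--Levine--Nirenberg inequality \cite[Chapter III, (3.3)]{D} bounds the mass of $T\wedge(\ddc v)^q$ on a compact set by $C\sup|v|^q$, where the supremum is taken over a compact neighborhood. So $T\wedge\widetilde\Omega^q$ has mass $O(n^q)$ on $U_n$.

By Lemma \ref{L:adm}, in each piece the real measure $\sigma:=T\wedge\tau^*\Theta$ differs on $U_n$ from the positive measure $T\wedge\Theta$ by a measure of mass $O(n^q2^{-n})$. Hence $\sigma^-(U_n)\le C2^{-n/2}$. Both assertions follow, because $\sigma(U_n)=\hat\kappa(r_{n+1},r_n)$ and $|\sigma|(U_n)=\sigma(U_n)+2\sigma^-(U_n)$.
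\end{proof}

\section{Local core estimates}\label{S:local}

In this section we assume the hypotheses of Theorem \ref{T:1}. By Lemma \ref{L:ODE}(2), $F$ and $G$ are functions of locally bounded variation. We first show that the criterion controls the mass by itself.

\begin{proposition}\label{P:mass}
The function $F_0$ is bounded on $I$. For every $\Phi$ supported over $B_1$, the function $F_\Phi$ has a limit $F_\Phi(\infty)$, and for almost every $s$,
$$|F_\Phi(s)-F_\Phi(\infty)|\le C\|\Phi\|_{\Cc^2}\Big(\int_s^\infty g+M(s)\Big).$$
\end{proposition}

\begin{proof}
By \eqref{e:CS} and Lebesgue differentiation, $G_0^2\le CF_0a$ almost everywhere. The function $G_0$ is bounded, since $G_0'=H_0$ is a finite measure. Define $W>0$ by
$$W(t)^2:=1+|K_0|(I)+F_0(t)-K_0((t_0,t]).$$
Then $W^2\ge1+F_0$ and $(W^2)'=G_0$. So $W$ agrees almost everywhere with a Lipschitz function that is at least $1$. Put $v:=G_0/W=2W'$. Then $v^2\le Ca$, and the product rule gives
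$$v'=\frac{H_0}W-\frac{v^2}{2W}\,dt,\qquad\text{so that}\qquad|v'|\le C\mu+Ca\,dt\le C\mu .$$
By Lemma \ref{L:env}(2), $|v|\le Cg$. As $g\in L^1(I)$, the functions $W$ and $F_0$ are bounded.

Now let $\Phi$ be supported over $B_1$ with $\|\Phi\|_{\Cc^2}\le1$. By \eqref{e:CS} and the bound on $F_0$, we have $|G|\le C\sqrt a$. Also $|G'|=|H|\le C\mu$. Lemma \ref{L:env}(2) gives $|G|\le Cg$. It remains to integrate $F'=G+K$.
\end{proof}

The formula $\langle S,\Phi\rangle:=F_\Phi(\infty)$ defines a positive current $S$ on $Y$. From now on we write $s:=\log|\lambda|$, so that $t\circ A_\lambda=t-s$.

\begin{proposition}\label{P:test}
Let $n\in\Z$ with $s+n-1>t_0$. For every smooth $2q$-form $\phi$ with compact support in $\{|t-n|<1,\ w\in B_1\}$,
$$|\langle T_\lambda-P^*S,\phi\rangle|\le C\|\phi\|_*\,\eta(e^{1-s-n}),$$
where $C$ is independent of $n$.
\end{proposition}

\begin{proof}
By dilation invariance we may assume $n=0$, and we normalize $\|\phi\|_*=1$. Using a partition of unity on $Y$, we may assume that $\phi$ is supported over an open set $Y'$ where $P$ is trivial, with a holomorphic fiber coordinate $\zeta\in\C^*$. Put $\vartheta:=-\arg\zeta/2\pi\in\R/\Z$. Then $(t,\vartheta)$ are oriented coordinates on the fibers, and $\dc t-d\vartheta$ is horizontal.

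Modulo $\Rc$ we have $\phi=dt\wedge d\vartheta\wedge\Phi_{t,\vartheta}$, where $\Phi_{t,\vartheta}$ is a smooth family of forms on $Y'$. Put
$$\Phi_t:=\int_0^1\Phi_{t,\vartheta}\,d\vartheta,\qquad\Phi:=\int_\R\Phi_t\,dt=P_*\phi,$$
$$\Lambda_1:=\int_{-\infty}^t\big(\Phi_x-\chi_0(x)\Phi\big)dx,\qquad\Lambda_2:=\int_0^\vartheta\big(\Phi_{t,x}-\Phi_t\big)dx .$$
The horizontal forms $\Lambda_1,\Lambda_2$ are well defined, are bounded in $\Cc^1$, and have compact support in $\{|t|<1\}$. They satisfy $\partial_t\Lambda_1+\partial_\vartheta\Lambda_2=\Phi_{t,\vartheta}-\chi_0(t)\Phi$. Therefore
$$\phi=\chi_0(t)\,dt\wedge\dc t\wedge\Phi+d\big(d\vartheta\wedge\Lambda_1-dt\wedge\Lambda_2\big)+R,$$
where $R\in\Rc$ is bounded by $C$ and supported in $\{|t|<1,\ w\in B_1\}$.

Pair this identity with $T_\lambda$. The exact term gives $0$. Put $E:=(s-1,s+1)$. By Lemma \ref{L:CS} and the boundedness of $F_0$,
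$$|\langle T_\lambda,R\rangle|\le C\big(\mu(E)+\sqrt{\mu(E)}\big)\le C\eta(e^{1-s}).$$
In the first term only the $(q-1,q-1)$-component of $\Phi$ matters, and it gives $\int\chi_0(t-s)F_\Phi(t)\,dt$. By Proposition \ref{P:mass}, this differs from $\langle S,\Phi\rangle=\langle P^*S,\phi\rangle$ by at most $C\eta(e^{1-s})$.
\end{proof}

\section{Proof of the criteria}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:1}]
It remains to handle test forms whose support meets $V$. By a partition of unity on $V$, we may assume that $\phi$ is supported in $\{w\in B_1,\ t>-n_0\}\cup B_1$ for a fixed integer $n_0$. Let $\|\phi\|_{\Cc^2}\le1$. Write $\phi=\phi^0+\phi^1$, where $\phi^0$ collects the terms containing no $dz_i$ and no $d\bar z_i$.

\smallskip
\emph{The part of $T$ on $V$.} Let $\varrho$ be a cut-off function on $\C^m$ equal to $1$ near $0$, and let $\Psi$ be a test form. In the identity $\langle T,d(\varrho(z/\varepsilon)z_i\Psi)\rangle=0$, the form $z_i\,d(\varrho(z/\varepsilon))$ is bounded and tends to $0$ pointwise as $\varepsilon\to0$. Hence $\langle\ind_VT,dz_i\wedge\Psi\rangle=0$, and the same holds for $d\bar z_i$. It follows that $(A_\lambda)_*(\ind_VT)=\ind_VT$.

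\smallskip
\emph{The part of $T$ off $V$.} Let $T'_\lambda:=T_\lambda-\ind_VT$. The form $\phi^0$ is horizontal, so $P^*S\wedge\phi^0=0$ and
\begin{equation}\label{e:phi0}
|\langle T'_\lambda,\phi^0\rangle|\le CM(s-n_0).
\end{equation}
Off $V$ we have $\phi^1=\sum_{n\ge-n_0}\phi_n$ with $\phi_n:=\chi_0(t-n)\phi^1$. Every term of $\phi^1$ contains a factor $dz_i$ or $d\bar z_i$, so
\begin{equation}\label{e:phi1}
\|\phi_n\|_*\le Ce^{-n}.
\end{equation}
In particular $P^*S$ has locally finite mass near $V$. We extend it by zero and put $T_\infty:=\ind_VT+P^*S$. Summing Proposition \ref{P:test} over $n$ and adding \eqref{e:phi0}, we obtain
$$|\langle T_\lambda-T_\infty,\phi\rangle|\le C\eta(C/|\lambda|).$$

Thus $T_\lambda$ converges over each ball, and hence over $B$. The limit is positive, closed and invariant under the $A_\lambda$. A convergent family of positive currents has locally bounded mass, so Lemma \ref{L:adm} gives the statement for $\tau'$.
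\end{proof}

\begin{remark}
Let $T$ be the current of integration on an analytic set, with no restriction on $X$ or on the intersection with $V$. In a chart, $\Theta$ extends smoothly to the blow-up of $V$. Desingularize the strict transform of the components not contained in $V$. Sublevel sets of a nonzero holomorphic function have polynomially small volume, so $\kappa(r)=O(r^{2\rho})$ for some $0<\rho\le1$. Since $\Gamma_\kappa\le\kappa$, Theorem \ref{T:1} gives the rate $O(|\lambda|^{-\rho})$. The possibility of such a rate is suggested in \cite{NT}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:3}]
By Lemma \ref{L:Jensen}, in situation (2) the two definitions of $\delta_n$ differ by $O(4^{-n})$. So in both situations Proposition \ref{P:global} bounds the integral of $T\wedge\Theta$ on $U_n\cap\{w\in B_0\}$ by $b_n:=\delta_n+C2^{-n/2}$. Note that \eqref{e:disc} implies $\sum b_n<\infty$.

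We apply Theorem \ref{T:1} over $B_0\Subset B$, with the chart as holomorphic admissible map. Let $\mu$ be the corresponding measure on a half-line. Put $t_n:=-\log r_n$ and $h:=\frac13\log2$. In the chart, $\|\tau(y)\|=\|y\|(1+O(|z|))$, and $\pi(\tau(y))\in B$ when $w\in B_0$ and $z$ is small. Hence for large $n\le i$,
$$\mu\big([t_n+h,\,t_i+2h]\big)\le b_n+\dots+b_i .$$
So $\mu$ is finite. Moreover, each interval $[t_i+h,t_i+2h]$ with $i$ large contains a point $x_i\in D$ with $a(x_i)\le b_i/h$.

Let $s\in[t_n+h,t_{n+1}+h]$ and $i\ge n/2$. Testing the infimum that defines $g(s)$ at $x_i$, we get
$$g(s)\le\sqrt{b_i/h}+b_{n+1}+\sum_{e=\min(n,i)}^{\max(n,i)}b_e\le C\Big(\sqrt{\delta_i}+\sum_{e=\min(n,i)}^{\max(n,i)}\delta_e+\delta_{n+1}+2^{-n/8}\Big).$$
By \eqref{e:disc}, $g$ is integrable. Theorem \ref{T:1}, with $\tau'=\tau$, gives convergence over every $B_0$, hence over $B$.

We now derive \eqref{e:disc} from (a) or (b). If $f\ge0$ and $\int_0f(r)\,dr/r<\infty$, then $\sum_nf(r_n)<\infty$ for almost every small $r_0$. Under (a) this gives $\sum\sqrt{\delta_n}<\infty$, and we take $i=n$.

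Under (b), let $\tilde\delta_n$ be the real number whose modulus defines $\delta_n$. By Proposition \ref{P:global} and Lemma \ref{L:Jensen}, $\delta_n\le\tilde\delta_n+C2^{-n/2}$. The sums of the $\tilde\delta_n$ telescope and the $c_j$ are positive. Therefore
$$\sum_{e\ge n}\delta_e\le\sum_{j\in\Jc}c_j|\epsilon_j(r_n)|+C2^{-n/2},$$
where $\epsilon_j=\kappa_j^\bullet$ in situation (1) and $\epsilon_j=\nu_j-\nu_j(0+)$ in situation (2). The right side is summable in $n$. Letting $i\to\infty$ in the infimum gives \eqref{e:disc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:4}\,{\rm(1)}]
We use the notation of Section \ref{S:tools} on a half-line $(t_1,\infty)$ with $t_1>t_0+1$. The form $\Phi$ is either $\Phi_0$ or supported over $B_1$. By the mass hypothesis, $T\wedge\widetilde\Omega^q$ has uniformly bounded mass on the shells $\{|t-s|\le1,\ w\in B_0\}$.

\smallskip
\emph{Step 1: $F$ is bounded.} The measure $L_0$ has constant sign, and
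$$\int\chi_0(t-s)L_0=\langle T,\ddc(\chi_0(t-s)\Phi_0)\rangle=O(1).$$
Also $|L|\le C|L_0|$, by Lemma \ref{L:CS}(1) applied to $\pm\ddc T$. So $F,G,H,K,L$ all have bounded mass on unit intervals. By Lemma \ref{L:ODE}(3), the distribution $Q:=F'-K-2G$ satisfies $Q'=L-H$. Its averages $\int\chi_0(t-s)Q$ are bounded, so $Q$ is a bounded function. Then $F'=Q+K+2G$ has bounded mass on unit intervals, so $F$ is a bounded function too.

\smallskip
\emph{Step 2: $F$ has a limit.} By \eqref{e:CS} and Step 1, $G$ is absolutely continuous and $|G|\le C\sqrt a$. So \eqref{e:both} shows that $G$ is integrable and that $\int t\,|H|<\infty$. Hence
$$\widetilde F(t):=F(t)-\int_{t_1}^t(K+2G)+\int_t^\infty(x-t)\,dH(x)$$
is bounded, $F-\widetilde F$ has a limit, and $\widetilde F''=L$. For $\Phi=\Phi_0$ the function $\widetilde F$ is bounded and convex or concave, which forces $\int t\,|L_0|<\infty$. For general $\Phi$, the function $\widetilde F(t)-\int_t^\infty(x-t)\,dL(x)$ is then bounded and affine, hence constant. Thus $F_\Phi(\infty)$ exists.

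\smallskip
\emph{Step 3: convergence off $V$.} Let $R$ be a cluster point of $(T_\lambda)$ over $B_1$, restricted to the complement of $V$. Since $\mu$ is finite, Lemma \ref{L:CS} shows that $R$ vanishes on the test forms in $\Rc$. Since $L_0$ is finite, $\ddc R$ vanishes on horizontal test forms.

Trivialize $P$ over an open set $Y'$, with fiber coordinate $\zeta$. Let $\Phi$ be a strongly positive test form on $Y'$. For $f\in\Cc_c^\infty(\C^*)$ we get
$$\langle R,\ddc f(\zeta)\wedge\Phi\rangle=\langle R,\ddc(f(\zeta)\Phi)\rangle=0 .$$
So $\zeta_*(R\wedge\Phi)$ is a nonnegative harmonic function on $\C^*$, and is therefore constant. Together with $\Rc$, the products of such $\Phi$ with test $(1,1)$-forms on $\C^*$ span a dense subspace of test forms. Hence $R=P^*S$ for a current $S$ on the part of $Y$ over $B_1$. Testing against $\chi_0(t)\,dt\wedge\dc t\wedge\Phi$ gives $\langle S,\Phi\rangle=F_\Phi(\infty)$. So $R$ does not depend on the cluster point.

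\smallskip
\emph{Step 4: convergence across $V$.} The measure $\ind_VT\wedge\ddc|z|^2\wedge(\ddc|z|^2+\ddc|w|^2)^{q-1}$ vanishes. Otherwise the mass of $T_\lambda$ would grow at least like $|\lambda|^2$. By Cauchy--Schwarz, $\ind_VT$ vanishes on forms containing a $dz_i$ or a $d\bar z_i$, so it is invariant under the $A_\lambda$. The estimates \eqref{e:phi0} and \eqref{e:phi1} remain valid. Each $\langle T_\lambda,\phi_n\rangle$ converges by Step 3, and is $O(e^{-n})$ uniformly in $\lambda$. Dominated convergence concludes the proof.
\end{proof}

\section{Optimality of the criteria}\label{S:opt}

\subsection{A family of currents}

We work on the model pair, so $I=(0,\infty)$. Fix a profile $\kappa$, with measure $\mu$, and an index $j\in\Jc$. Then $n:=q-j$ satisfies $0\le n\le m-1$. Consider
$$Z:=\B^{n+1}\times\P^j\subset X,\qquad Y_0:=\P^n\times\P^j .$$
As $\dim Z=q+1$, a $(1,1)$-current on $Z$ is a $(p,p)$-current on $X$. Let $\Omega_0:=\alpha+\omega$, a K\"ahler form on $Y_0$. Its pull-back, extended by zero across $V$, is a positive closed current on $Z$.

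Since $\dim Y_0=q\ge1$, there is a nonconstant smooth real function $u$ on $Y_0$ with $\int_{Y_0}u\,\alpha^n\wedge\omega^j=0$. Put $\gamma:=\int_{Y_0}\Theta>0$, and let $\psi$ be a convex function on $I$ with $\psi'=-M/\gamma$.

\begin{proposition}\label{P:ex}
Let $\sigma\in\{0,\frac12,1\}$. Let $f$ be a bounded real Lipschitz function on $I$ that has no limit at infinity and satisfies $\int_s^{s+1}|f'|\to0$. Assume that
$$(f')^2dt\le C\mu\quad\text{if }\sigma\ne0,\qquad\qquad|f''|\le C\mu\quad\text{if }\sigma\ne\tfrac12 .$$
Writing $f$ for $f(t)$, define currents on $Z$ by
$$N:=(1-\sigma)\big[d(f\,\dc u)-\dc(f\,du)\big]+(2\sigma-1)\,\ddc(fu),\qquad T:=b\,\Omega_0+\ddc\psi(t)+\varepsilon N .$$
For every $b>0$ and all small $\varepsilon>0$, the current $T$ is positive and $\ddc$-closed, and it is closed if $\sigma=1$. It realizes $\kappa$ at the index $j$. The $T_\lambda$ have locally bounded mass, and $T$ has infinitely many tangent currents.
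\end{proposition}

\begin{proof}
The closedness statements are clear from the definition. Off $V$ we have
\begin{align*}
\ddc\psi(t)&=\gamma^{-1}\big(\mu\,dt\wedge\dc t+\tfrac12M\alpha\big),\\
N&=f\,\ddc u+\sigma f'\,(dt\wedge\dc u+du\wedge\dc t)+(2\sigma-1)\,u\,\big(f''dt\wedge\dc t-\tfrac12f'\alpha\big).
\end{align*}
Since $\pm f'(dt\wedge\dc u+du\wedge\dc t)\le(f')^2dt\wedge\dc t+du\wedge\dc u$, the hypotheses give
\begin{equation}\label{e:dom}
\pm N\le C\big(\Omega_0+\ddc\psi(t)\big)\qquad\text{off }V.
\end{equation}
In particular these expressions have finite mass near $V$.

No term supported on $V$ appears when we differentiate across $V$. Indeed, each function or $1$-form $\xi$ that is differentiated satisfies $r^{-1}\int_{r<|z|<2r}|\xi|\to0$ as $r\to0$, so the error from a cut-off tends to $0$. For $n\ge1$ this holds because $\xi=O(1/|z|)$. For $n=0$ it holds because $u$ is smooth on $Z$, $\psi'\to0$ and $\int_s^{s+1}|f'|\to0$. Thus \eqref{e:dom} holds on $Z$, and $T\ge0$ for small $\varepsilon$.

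Next we compute the masses. On $Y_0$, the form $\alpha^{q-i}\wedge\omega^i$ vanishes for $i\ne j$. Stokes' formula on $Y_0$ and the normalization of $u$ give, for all $i$,
$$t_*(N\wedge\alpha^{q-i}\wedge\omega^i)=0,\qquad t_*(N\wedge dt\wedge\dc t\wedge\alpha^{q-1-i}\wedge\omega^i)=0 .$$
Since $\beta=\varphi(\alpha+4\,dt\wedge\dc t)$, the current $N$ contributes to no $\kappa_i$ and to no $\nu_i$. The closed current $T_0:=b\Omega_0+\ddc\psi(t)$ has $\kappa_i=0$ for $i\ne j$, and $t_*(T_0\wedge\Theta)=\mu$. By Lemma \ref{L:Jensen}, $T_0$ realizes $\kappa$ at the index $j$, and so does $T$.

Finally, $0\le T\le CT_0$. The dilates of $T_0$ have locally bounded mass, because the potentials $\psi(t+s)-\psi(s)$ are bounded in $L^1_{\rm loc}$. On compact sets off $V$, the formulas above show that
$$T_\lambda-\big(b\,\Omega_0+\varepsilon f(\log|\lambda|)\,\ddc u\big)\longrightarrow0\qquad\text{in mass}.$$
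Now $\ddc u\ne0$, and the cluster values of $f$ fill a nontrivial interval. Distinct cluster values give distinct tangent currents.
\end{proof}

If $l=0$, then $\nu(0+)$ is $b$ times a positive constant depending only on $q$. So it can be prescribed.

\subsection{Proof of the optimality statements}

\begin{proof}[Proof of Theorem \ref{T:2}]
Here $\int_Ig=\infty$. Put $\theta(t):=\int_0^tg$ and $f:=\cos\theta$. Then $f$ has no limit, and
$$f'=-g\sin\theta,\qquad f''=-g'\sin\theta-g^2\cos\theta .$$
By Lemma \ref{L:env}(1), $|f'|\le M$, $(f')^2dt\le\mu$ and $|f''|\le2\mu$. Apply Proposition \ref{P:ex} with $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:4}\,{\rm(2)}]
Suppose first that $\int_I\sqrt a=\infty$. As $a$ is integrable, we also have $\int_I\min(1,\sqrt a)=\infty$. Take $f:=\cos\theta$ with $\theta(t):=\int_0^t\min(1,\sqrt a)$, and apply Proposition \ref{P:ex} with $\sigma=\frac12$.

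Suppose now that $\int_IM=\infty$. Then $\int_I\min(M,x)=\infty$ for every $x>0$. So we can choose inductively numbers $x_1>x_1'>x_2>x_2'>\dots>0$ and $1\le N_1<N_2<\dots\to\infty$ such that the functions $v_i:=(\min(M,x_i)-x_i')^+$ satisfy
$$\int_Iv_i=1,\qquad v_i=0\ \text{ on }[N_i,\infty),\qquad x_{i+1}N_i\le2^{-i-2}.$$
Put $f(t):=\sum_i(-1)^{i-1}\int_0^tv_i$. Then $f'=\Lambda\circ M$, where $\Lambda$ is $1$-Lipschitz and $\Lambda(0)=0$. Hence $|f'|\le M$ and $|f''|\le\mu$.

For $t\le N_i$, the terms of index greater than $i$ contribute at most $1/4$ to $f(t)$. For $t\ge N_i$, the terms of index at most $i$ add up to $1$ or $0$, according as $i$ is odd or even. So $f$ is bounded, and $f(N_i)$ is alternately within $1/4$ of $1$ and of $0$. Apply Proposition \ref{P:ex} with $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:point}]
For closed currents, combine Lemma \ref{L:Jensen} with Theorems \ref{T:1} and \ref{T:2}. For positive plurisubharmonic currents, the classical Lelong--Jensen formula \cite[Lemma 1]{GD} gives $\hat\kappa(s,r)\le\nu(r)-\nu(s)$. So the dilates have locally bounded mass, and \eqref{e:both} passes from $\nu-\nu_*$ to the profile of $T$. Apply Theorem \ref{T:4}.
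\end{proof}

\subsection{Remarks on the hypotheses}

\begin{remark}\label{R:counter}
Near $0\in\C^2$, put $t=-\log|z|$, $u=|z_1|^2/|z|^2-\frac12$ and $f=\cos\log\log t$. Let $\psi''=(t\log t)^{-2}$ with $\psi'(\infty)=0$. By the computation in Proposition \ref{P:ex}, for small $\varepsilon$ the current
$$T=\ddc\log|z|^2+\ddc\psi(t)+\varepsilon\big[d(f\,\dc u)-\dc(f\,du)\big]$$
is positive and $\ddc$-closed, and $\nu(r)-\nu(0+)=O\big(1/(t\log^2t)\big)$. So condition (b) holds. Yet each of the currents $\ddc(\log|z|^2+2\varepsilon xu)$, $-1\le x\le1$, is tangent to $T$.

The gap in \cite{GD} lies in the formula for $\partial^2f_{I,J}/\partial a\,\partial\bar a$ in the proof of the main theorem. The mixed terms there carry the weights $1/a$ and $1/\bar a$, whereas the chain rule gives $1/|a|^2$.

The same profile gives counterexamples to \cite[Theorem 1.13]{CNS} on every model pair. The approximation hypothesis of that theorem holds for them: $\partial B$ is empty, and $T$ can be smoothed near $V$ by averaging over automorphisms of $\C^m\times\P^l$.
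\end{remark}

\begin{remark}
Unlike the closed case, the mass bound in Theorem \ref{T:4}(1) does not follow from the condition on the profile. On $\B^2\times\C$, the current
$$T=-\log|z|\,\ddc|w|^2+|w|^2\,\ddc\log|z|$$
is positive and $\ddc$-closed. It is horizontal, so its profile is zero. But $T_\lambda=T+\log|\lambda|\,\ddc|w|^2$, so there is no tangent current.
\end{remark}

\begin{remark}\label{R:bdry}
The boundary hypothesis in Theorem \ref{T:3}(2) cannot simply be dropped. Take $X=\B^2\times\C$, $B=\{|w|<3,\ \mathrm{Re}\,w>0\}$, $\tau=\id$ and Euclidean metrics. Put
$$T_1:=\int_1^\infty\big[z_2=0,\ w=z_1+e^{-x}\big]\,x^{-3/2}dx,\qquad \Pi(x):=\tfrac2\pi\,\mathrm{area}\{|\zeta|<1,\ \mathrm{Re}\,\zeta\le-e^{-x}\}.$$
The dilates of $T_1$ converge. For this current $\nu_1(r)=O(r^2)$ and $\nu_0=4-\kappa$, where $\kappa(e^{-t})=\int_1^\infty\Pi(x-t)x^{-3/2}dx$. This profile has $a(t)\ge C^{-1}(1+t)^{-3/2}$. Separating the cases $t\le2s$ and $t>2s$ gives $g(s)\ge C^{-1}s^{-3/4}$ for $s\ge1$.

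Theorem \ref{T:2} therefore provides a positive closed current $T_2$ of bidimension $(1,1)$ on $\B^2\times\{1\}$ with $\nu_0=1+\kappa$, $\nu_1=0$ and several tangent currents. For $T_1+T_2$, the function $\nu_0$ is constant and $\nu_1=O(r^2)$. Yet the tangent current along $B$ is not unique.
\end{remark}

\end{document}
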